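# $K_4^3-e$ and the triangle have the same multicolor Ramsey exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axenovich, Gyárfás, Liu and Mubayi showed that the multicolor Ramsey numbers of the triple system $K_4^3-e$ and of the triangle agree up to a factor $4$ in the number of colors. We remove this factor asymptotically: the logarithms of the two $k$-color Ramsey numbers, divided by $k\log k$, have the same lower limit and the same upper limit. This raises the lower bound for $K_4^3-e$ from $k^{(1/12-o(1))k}$ to $k^{(1/3-o(1))k}$. The same comparison holds between every clique and the corresponding 3-uniform star. We also improve the top of the tower in the lower bound for larger complete hypergraphs.

## 1. Introduction

For a uniform hypergraph $H$, let $R_k(H)$ be the least $n$ such that every $k$-coloring of the complete $n$-vertex hypergraph of the same uniformity contains a monochromatic $H$. A coloring without one is *$H$-free*. Logarithms are to base $2$.

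### Previous results

Axenovich, Gyárfás, Liu and Mubayi [1, Theorem 7] proved
$$R_k(K_3)\le R_{4k}(K_4^3-e),\qquad R_k(K_4^3-e)\le R_k(K_3)+1. \tag{1}$$
Bradač, Fox and Sudakov [2] later determined the tower height of $R_k(H)$ for every triple system $H$. In 2026, OpenAI [7] proved
$$R_k(K_3)\ge k^{(1/3-o(1))k}; \tag{2}$$
see also [8]. The classical upper bound is $R_k(K_3)=O(k!)$.

I know of no earlier improvement of the factor $4$ in (1). The best previous lower bound for $K_4^3-e$ is therefore the combination of (1) and (2):
$$R_k(K_4^3-e)\ge k^{(1/12-o(1))k}.$$

### New results

For $s\ge3$, the *star* $S_s$ has one *center* and $s$ *leaves*, and its edges are all triples containing the center. Thus $S_3=K_4^3-e$. Considering the triples through one vertex gives, as in [1],
$$R_k(S_s)\le R_k(K_s)+1. \tag{3}$$

The standard product construction for graphs gives $R_{gk}(K_s)>(R_k(K_s)-1)^g$. Our main theorem gives the same bound for stars, with $(g+O(\log g))k$ colors.

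**Theorem 1.** *Let $s\ge3$ and $k,g\ge1$, and put*
$$q(g,k)=(g+1)k+\lceil\log k\rceil+2(k+1)\lceil\log g\rceil .$$
*Then*
$$R_{q(g,k)}(S_s)>(R_k(K_s)-1)^g.$$

The case $g=1$ already improves (1) for every $k$:
$$R_k(K_3)\le R_{2k+\lceil\log k\rceil}(K_4^3-e).$$
Letting $g$ grow removes the constant factor altogether.

**Corollary 2.** *Fix $s\ge3$, and put*
$$\alpha_k=\frac{\log R_k(K_s)}{k\log k},\qquad \beta_k=\frac{\log R_k(S_s)}{k\log k}.$$

*(a) $\liminf\beta_k=\liminf\alpha_k$ and $\limsup\beta_k=\limsup\alpha_k$.*

*(b) In particular, $R_k(K_4^3-e)\ge k^{(1/3-o(1))k}$.*

*(c) For every $\varepsilon\in(0,1)$, the inequalities*
$$R_k(K_s)^{1-\varepsilon}\le R_k(S_s)\le R_k(K_s)+1$$
*hold for all $k<2^N$ outside $O_{s,\varepsilon}(\log N)$ of the $N$ intervals $[2^n,2^{n+1})$, $0\le n<N$.*

Theorem 1 and parts (a) and (c) do not use (2). Any future improvement of the exponent in (2) therefore transfers to $K_4^3-e$ without loss.

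The leading term $gk$ in Theorem 1 is optimal. Suppose that, for some fixed $g$ and $\varepsilon>0$, the theorem held for all large $k$ with $\lfloor(1-\varepsilon)gk\rfloor$ colors. Then $\limsup\beta_k\ge(1-\varepsilon)^{-1}\limsup\alpha_k$. This contradicts (3), since $\limsup\alpha_k$ is finite and, by (2), positive.

### Complete hypergraphs

Let $t_1(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. Theorem 6 of [1] states that $R_k(K_s^r)>t_r(k/2^r)$ for $s>r\ge2$ and $k>r2^r$.

Known tools now give more. The lexicographic product of $v$ copies of a coloring from (2), all using the same colors, has no monochromatic clique of size $2^v+1$. Erdős–Hajnal stepping-up from graphs to triples doubles the number of colors. Each later step adds only a number of colors depending on the uniformity [5, Lemma 24.1]. For fixed $s>r\ge3$, this gives
$$R_k(K_s^r)\ge t_r\Big(\big(\tfrac16\lfloor\log(s-r+1)\rfloor-o(1)\big)k\log k\Big). \tag{4}$$
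For large fixed $s$, this is the best bound I know to follow from the literature. (Stepping-up is refined further in the recent preprint [9], whose full text I have not seen.)

**Theorem 3.** *Let $r\ge3$ and $g,k,w\ge1$, and let $s=3^w+r-1$. Then*
$$R_{(g+1)k+(r-2)(r-3)}(K_s^r)>t_{r-1}\big((R_k(K_3)-1)^{gw}\big).$$
*Consequently, for fixed $r$ and $w$,*
$$R_k(K_s^r)\ge t_r\big((w/3-o(1))k\log k\big).$$

To reach the coefficient $w/3$, bound (4) needs $s=4^w+r-1$. Thus, as $s\to\infty$, Theorem 3 multiplies the top of the tower by $\log_3 4\approx1.26$.

### The idea

Triples meeting both of two sets $X,Y$ come in two kinds, $xyy'$ and $xx'y$. Giving the two kinds disjoint sets of colors wastes a factor $2$. We let them share almost all colors. One kind is colored using the *first* coordinate where two vectors differ, and the other using the *last*. A single inner product then rules out all conflicts between the two kinds.

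Viewing these triples as the row and column edges of the grid $X\times Y$ is familiar from [3, 4]. Lemma 5 refines the coloring used in [1]. The iterated blow-up in Section 4 is standard for $K_4^3-e$; see [6].

## 2. Triples meeting two sets

In Sections 2–4, fix $s\ge3$ and $k\ge1$. Put $m=R_k(K_s)-1\ge2$ and $M=\{0,\dots,m-1\}$. Fix a $K_s$-free $k$-coloring $\varphi$ of the pairs of $M$.

**Lemma 4.** *Let $X,Y$ be disjoint sets of size $m^h$, where $h\ge1$. The triples of $X\cup Y$ meeting both $X$ and $Y$ have an $S_s$-free coloring with $hk+2(k+1)$ colors.*

**Proof.** By Bertrand's postulate there is a prime $p$ with $m\le p\le2m$. Two copies of $\varphi$ joined in one new color give a $K_s$-free coloring of $K_{2m}$. Hence the pairs of $\mathbb F_p$ have a $K_s$-free $(k+1)$-coloring $\psi$.

Identify each of $X$ and $Y$ with a copy of $M^h$. For $x\in X$ and $y\in Y$, let
$$\langle x,y\rangle=\sum_{i=1}^h x_iy_i\in\mathbb F_p .$$

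Color a triple $\{x,y,y'\}$ with $x\in X$ and $y,y'\in Y$ as follows.

- If $\langle x,y\rangle\ne\langle x,y'\rangle$, use the color $\big(\mathsf A,\psi(\langle x,y\rangle,\langle x,y'\rangle)\big)$.
- Otherwise use $(i,\varphi(y_i,y'_i))$, where $i$ is the **first** coordinate in which $y$ and $y'$ differ.

Color a triple $\{x,x',y\}$ with $x,x'\in X$ and $y\in Y$ as follows.

- If $\langle x,y\rangle\ne\langle x',y\rangle$, use the color $\big(\mathsf B,\psi(\langle x,y\rangle,\langle x',y\rangle)\big)$.
- Otherwise use $(i,\varphi(x_i,x'_i))$, where $i$ is the **last** coordinate in which $x$ and $x'$ differ.

This uses at most $hk+2(k+1)$ colors.

*Claim. For distinct $x,x'\in X$ and distinct $y,y'\in Y$, no three triples in $\{x,x',y,y'\}$ have the same color.*

Suppose three do. They include triples of both kinds, so their color has the form $(i,c)$ with $1\le i\le h$. The four triples correspond to the two rows and two columns of
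$$\begin{pmatrix}\langle x,y\rangle&\langle x,y'\rangle\\ \langle x',y\rangle&\langle x',y'\rangle\end{pmatrix}.$$
A triple of color $(i,c)$ has equal entries in its row or column. Any three of these four equalities force all four entries to be equal. Hence
$$\sum_{j=1}^h(x_j-x'_j)(y_j-y'_j)=0\quad\text{in }\mathbb F_p .$$
But $i$ is both the first coordinate where $y,y'$ differ and the last coordinate where $x,x'$ differ. So the terms with $j\ne i$ vanish. The term with $j=i$ is nonzero, because $p\ge m$ is prime. This contradiction proves the claim.

Now suppose there is a monochromatic $S_s$. Its edges meet both sides, so at most one leaf lies on the same side as the center.

If exactly one does, take that leaf, the center and two other leaves. These four vertices contradict the claim.

Otherwise all $s$ leaves lie on the side opposite the center. If the color is $(\mathsf A,c)$ or $(\mathsf B,c)$, their inner products with the center are distinct and form a monochromatic $K_s$ under $\psi$. If the color is $(i,c)$, their $i$-th coordinates are distinct and form a monochromatic $K_s$ under $\varphi$. Both are impossible. ∎

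## 3. The base case

The *link* of a vertex $v$ in a given color is the graph of pairs $uu'$ such that $\{v,u,u'\}$ has that color. A coloring is $S_s$-free exactly when no link contains $K_s$.

**Lemma 5.** *The triples of $M$ have an $S_s$-free coloring with $2k+\lceil\log k\rceil$ colors.*

**Proof.** Represent the colors of $\varphi$ by distinct binary strings of length $\lceil\log k\rceil$. For $x<y<z$, exactly one of the following cases occurs.

1. The colors $\varphi(xy)$ and $\varphi(xz)$ both equal $\varphi(yz)$, or both differ from it. Color the triple $(\mathsf L,\varphi(yz))$.
2. We have $\varphi(xz)=\varphi(yz)\ne\varphi(xy)$. Color the triple $(\mathsf R,\varphi(xy))$.
3. We have $\varphi(xy)=\varphi(yz)\ne\varphi(xz)$. Color the triple $(\mathsf C,j)$, where $j$ is the first bit in which $\varphi(xy)$ and $\varphi(xz)$ differ.

Fix a vertex $v$. We check its link in each color.

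*Color $(\mathsf L,c)$.* Put
$$D=\{u:\varphi(uv)=c\},\qquad E^+=\{u:u>v\}\setminus D,\qquad E^-=\{u:u<v\}\setminus D.$$
Consider a triple of this color containing $v$.

- If all three of its pairs have color $c$, it gives a link edge inside $D$ of $\varphi$-color $c$.
- If not, and $v$ is its smallest vertex, it gives a link edge inside $E^+$ of $\varphi$-color $c$.
- In the remaining case it gives a link edge between $E^-$ and $D$.

A clique in the link therefore lies in $E^+$ or in $D\cup E^-$. In $E^+$ it has at most $s-1$ vertices. In $D\cup E^-$ it has at most one vertex in $E^-$. It also has at most $s-2$ vertices in $D$, since these together with $v$ form a monochromatic clique under $\varphi$. So the link contains no $K_s$.

*Color $(\mathsf R,c)$.* After reversing the order of $M$, every such triple satisfies the rule for $(\mathsf L,c)$. The same argument applies.

*Color $(\mathsf C,j)$.* Let $b(uv)$ be the $j$-th bit of $\varphi(uv)$. Label each $u\ne v$ by
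$$b(uv)+\mathbf 1_{u>v}\pmod 2.$$
Consider a triple of this color containing $v$. If $v$ is its middle vertex, the other two vertices have equal bits and lie on opposite sides of $v$. Otherwise they have different bits and lie on the same side of $v$. In both cases their labels differ, so the link is bipartite. ∎

## 4. Proof of Theorem 1

We construct an $S_s$-free coloring on $m^g$ vertices with $q(g,k)$ colors, by induction on $g$. Lemma 5 is the case $g=1$.

For $g\ge2$, put $h=\lfloor g/2\rfloor$ and $h'=\lceil g/2\rceil$. Let $\chi$ be an $S_s$-free coloring on $m^{h'}$ vertices with $q(h',k)$ colors, which we call *old*. Split $m^g$ vertices into $m^{h'}$ blocks of size $m^h$, indexed by the vertices of $\chi$. Color triples as follows.

- A triple meeting three blocks gets the $\chi$-color of their indices.
- Inside each block, use a copy of the restriction of $\chi$ to $m^h$ vertices.
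- For each pair of blocks, color the triples meeting exactly those two blocks by Lemma 4. Use the same $hk+2(k+1)$ *new* colors for every pair.

Suppose there is a monochromatic $S_s$, with its center in a block $X$.

If its color is old, none of its edges meets exactly two blocks. So either all leaves lie in $X$, or they lie in distinct blocks other than $X$. Each alternative gives a monochromatic $S_s$ under $\chi$, a contradiction.

If its color is new, each of its edges meets exactly two blocks. So all leaves outside $X$ lie in a single block. This contradicts Lemma 4.

Finally, $\lceil\log h'\rceil=\lceil\log g\rceil-1$, so the number of colors is
$$q(h',k)+hk+2(k+1)=q(g,k).\qquad ∎$$

## 5. Proof of Corollary 2

Put $a(k)=\log(R_k(K_s)-1)$. We use the classical bounds $R_k(K_s)>2^k$ and, for $k\ge2$, $R_k(K_s)\le k^{sk}$. They give
$$k\le a(k)\le sk\log(2k)\qquad(k\ge1). \tag{5}$$

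We first show that for $1\le j\le k$ and $t=k/j$,
$$\frac{\log R_k(S_s)}{k}\ge\Big(1-\frac{4\log t+7}{t}\Big)\frac{a(j)}{j}. \tag{6}$$
Let $g=\lfloor t-4\log t-6\rfloor$. If $g\le0$, the right side of (6) is negative. Otherwise $1\le g\le t$, and
$$q(g,j)\le(g+4\log g+6)j\le tj=k.$$
Theorem 1 then gives $\log R_k(S_s)\ge g\,a(j)\ge(t-4\log t-7)a(j)$, which is (6).

**(a)** By (3), $\beta_k\le\alpha_k+o(1)$. Conversely, (5) and (6) give
$$\beta_k\ge\alpha_j-o(1)$$
whenever $j\to\infty$, $k/j\to\infty$ and $\log j\sim\log k$. Taking $j=\lfloor k/\log k\rfloor$ gives $\liminf\beta_k\ge\liminf\alpha_k$. Taking $k=\lceil j\log j\rceil$ gives $\limsup\beta_k\ge\limsup\alpha_k$.

**(b)** Combine (a) for $s=3$ with (2).

**(c)** Put $U_n=\max_{1\le j\le2^n}a(j)/j$. This sequence is nondecreasing, and $1\le U_n\le s(n+1)$ by (5). Choose a positive integer $d$ such that $(4\log t+7)/t\le\varepsilon/3$ for all $t\ge2^d$.

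Call $n\ge d$ *bad* if $U_{n-d}<(1-\varepsilon/3)U_{n+1}$. For $N>d$, telescoping gives
$$\prod_{n=d}^{N-1}\frac{U_{n+1}}{U_{n-d}}\le U_N^{d+1}\le\big(s(N+1)\big)^{d+1}.$$
Every factor is at least $1$, and each bad $n$ contributes more than $(1-\varepsilon/3)^{-1}$. So only $O_{s,\varepsilon}(\log N)$ values $n<N$ are bad.

Suppose $n\ge d$ is not bad and $2^n\le k<2^{n+1}$. Apply (6) with the $j$ attaining $U_{n-d}$. This gives
$$\log R_k(S_s)\ge(1-\varepsilon/3)kU_{n-d}\ge(1-\varepsilon/3)^2kU_{n+1}\ge(1-2\varepsilon/3)a(k).$$
Since $\log R_k(K_s)\le a(k)+1$ and $a(k)\ge k$, the last expression is at least $(1-\varepsilon)\log R_k(K_s)$ once $k\ge3/\varepsilon$. The cases $n<d$ and $k<3/\varepsilon$ account for only $O_\varepsilon(1)$ further intervals. The upper bound is (3). ∎

## 6. Proof of Theorem 3

Now let $m=R_k(K_3)-1$, and let $\varphi$ be a triangle-free $k$-coloring of the pairs of $\mathbb Z_m$. Put
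$$B=\{P\in\mathbb Z_m^{g+1}:P_1+\dots+P_{g+1}=0\},\qquad |B|=m^g.$$
Distinct $P,Q\in B$ differ in at least two coordinates. Let $i$ be the first and $j$ the last of these, and define
$$\lambda(PQ)=(i,\varphi(P_i,Q_i)),\qquad \rho(PQ)=(j,\varphi(P_j,Q_j)).$$
Both colorings take values in the same set $\mathcal C$ of $(g+1)k$ colors. They have two properties.

- **(P1)** $\lambda(PQ)\ne\rho(PQ)$ for every pair $PQ$, because $i\ne j$.
- **(P2)** For each $c\in\mathcal C$, the graph $G_c=\{PQ:c\in\{\lambda(PQ),\rho(PQ)\}\}$ is triangle-free. Indeed, projecting a triangle to the coordinate named by $c$ would give a monochromatic triangle under $\varphi$.

Sets of at most two vertices count as monochromatic in every color.

**Lemma 6.** *Let $n\ge2$. Suppose the triples of a finite set $Z$ have a $\mathcal C$-coloring $\chi$ in which every monochromatic set has size at most $n$. Then the triples of $Z^B$ have a $\mathcal C$-coloring in which every monochromatic set has size at most $3n-2$.*

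**Proof.** Order $Z$ and $B$ arbitrarily, and order $Z^B$ lexicographically. Let $\delta(x,y)\in B$ be the first coordinate in which $x,y\in Z^B$ differ. For $x<y<z$, put $P=\delta(x,y)$ and $Q=\delta(y,z)$. Give the triple the color
$$\begin{cases}\chi(x_P,y_P,z_P)&\text{if }P=Q,\\ \lambda(PQ)&\text{if }P<Q,\\ \rho(PQ)&\text{if }P>Q.\end{cases}$$
In the first case $x_P<y_P<z_P$, so the color is defined.

Let $W$ be monochromatic in color $c$, with $|W|\ge3$. Let $P$ be the first coordinate that is not constant on $W$. Split $W$ by its value at $P$ into nonempty classes $W_1<\dots<W_\ell$, where $\ell\ge2$. These values form a monochromatic set under $\chi$, so $\ell\le n$.

*Each $W_i$ with $1<i<\ell$ is a singleton.* Suppose $y<y'$ lie in $W_i$, and put $Q=\delta(y,y')>P$. Choose $x\in W_1$ and $z\in W_\ell$. Then $xyy'$ has color $\lambda(PQ)$ and $yy'z$ has color $\rho(PQ)$. These differ by (P1), a contradiction.

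*Each $W_i$ has at most $n$ elements.* For distinct $y,y'\in W_i$, adding a vertex from another class shows that $\delta(y,y')$ is adjacent to $P$ in $G_c$. Suppose $y<y'<y''$ in $W_i$ satisfy $\delta(y,y')\ne\delta(y',y'')$. Then these two coordinates are also adjacent to each other in $G_c$, contradicting (P2). Hence all consecutive pairs in $W_i$ first differ at one coordinate $Q$. The values of the elements of $W_i$ at $Q$ are then distinct and monochromatic under $\chi$.

Therefore $|W|\le(\ell-2)+2n\le3n-2$. ∎

Start with $|Z|=n=2$ and apply Lemma 6 a total of $w$ times. Each application multiplies $\log|Z|$ by $m^g$ and multiplies $n-1$ by $3$. Thus
$$R_{(g+1)k}(K^3_{3^w+2})>2^{m^{gw}},$$
which is the case $r=3$.

For higher uniformities we use the following known form of stepping-up (compare [5, Lemma 24.1] and [1, Section 3]):
$$R_{q+2r-4}(K_{s+1}^{r+1})>2^{R_q(K_s^r)-1}\qquad(s>r\ge3). \tag{7}$$

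We recall the proof. Let $\chi$ be a $K_s^r$-free $q$-coloring on $\{1,\dots,N\}$, where $N=R_q(K_s^r)-1$. Order $\{0,1\}^N$ lexicographically. For $u_1<\dots<u_{r+1}$, let $\delta_i$ be the first coordinate where $u_i$ and $u_{i+1}$ differ. Consecutive $\delta_i$ are distinct. If $\delta_1,\dots,\delta_r$ is monotone, use the color $\chi(\{\delta_1,\dots,\delta_r\})$. Otherwise use one of $2(r-2)$ new colors, recording the position of the first interior local extremum and whether it is a maximum or a minimum.

Suppose $u_1<\dots<u_{s+1}$ is monochromatic, and define $\delta_1,\dots,\delta_s$ in the same way. The color cannot be a new one with position $i$, since $u_1,\dots,u_{r+1}$ and $u_2,\dots,u_{r+2}$ would force opposite inequalities between $\delta_i$ and $\delta_{i+1}$. So any $r$ consecutive terms of $\delta_1,\dots,\delta_s$ are monotone. As $r\ge3$, the whole sequence is monotone. Each subsequence $\delta_{i_1},\dots,\delta_{i_r}$ then arises from an edge: take $u_{i_1},\dots,u_{i_r},u_{s+1}$ in the increasing case, and $u_1,u_{i_1+1},\dots,u_{i_r+1}$ in the decreasing case. Thus $\{\delta_1,\dots,\delta_s\}$ is a monochromatic $K_s^r$ under $\chi$. This contradiction proves (7).

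Iterating (7) from uniformity $3$ to $r$ adds $\sum_{i=3}^{r-1}(2i-4)=(r-2)(r-3)$ colors. This proves the first assertion of Theorem 3.

For the second assertion, given $k$ colors, put $g=\lfloor\log k\rfloor$ and $j=\lfloor(k-r^2)/(g+1)\rfloor$. Apply the first assertion with $j$ in place of $k$. By (2),
$$gw\log(R_j(K_3)-1)\ge(w/3-o(1))\,gj\log j=(w/3-o(1))\,k\log k.\qquad ∎$$

## 7. What remains open

If $\log R_k(K_3)/(k\log k)$ converges, Corollary 2(a) gives $R_k(K_4^3-e)=R_k(K_3)^{1-o(1)}$ along all $k$. Without that assumption, I have not removed the sparse exceptional set in Corollary 2(c). Theorem 3 gives no improvement on (4) for $s=r+1$.
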